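\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\Large\sc
Caffarelli-Kohn-Nirenberg inequality and\\
volume growth: a proof by averaging}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Krist\'aly and Ohta
on the volume growth of doubling metric measure spaces supporting the
Caffarelli-Kohn-Nirenberg inequality, with the same constant. The
inequality is integrated over all dilations of one compactly
supported function. The measure then enters both sides through a
common factor, and cancelling it leaves the Euclidean inequality. No
differential equation or blow-down is needed. As applications, we
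bound the upper asymptotic volume ratio from below without the
doubling condition, also for Gagliardo-Nirenberg inequalities.
\bigskip

\noindent {\it Keywords}: Caffarelli-Kohn-Nirenberg inequality;
metric measure spaces; volume growth; Mellin transform.

\noindent {\it MSC}: 35R06, 46E35, 53C23.
\end{abstract}

\section{Introduction and statement of main results}

Fix an integer $n\ge 3$ and a number $a\in[0,1)$, and set
$p=2n/(n-2+2a)$, so that $ap<2$. By Lieb~\cite{Lieb}, the best
constant in the \emph{Caffarelli-Kohn-Nirenberg inequality}
\cite{CKN}
\begin{equation}\label{ckn-eucl}
\left(\int_{\mathbb R^n}\frac{|u|^p}{|z|^{ap}}\,dz\right)^{\frac1p}
\le K_a\left(\int_{\mathbb R^n}|Du|^2\,dz\right)^{\frac12}
\end{equation}
is
\[
K_a=\left(\frac{1}{(n-2)(n-ap)}\right)^{\frac12}
\left(\frac{(2-ap)\Gamma(2m)}{n\omega_n\Gamma(m)^2}\right)^{\frac1{2m}},
\qquad m:=\frac{n-ap}{2-ap},
\]
where $\omega_n$ is the volume of the Euclidean unit ball. Equality
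holds, with both sides finite, for $u(z)=U(|z|)$, where
\begin{equation}\label{extremal}
U(s):=\left(1+s^{2-ap}\right)^{\frac{2-n}{2-ap}}.
\end{equation}

Krist\'aly and Ohta~\cite{KO} showed that the analogue of
\eqref{ckn-eucl} on a doubling metric measure space forces an
explicit lower bound on the volume of every ball. The purpose of this
note is to give a simpler proof of their theorem.

Throughout, $(X,d,\mu)$ is a metric space with a Borel measure that is
positive and finite on the open balls $B(x,r)$. It is \emph{proper} if
its closed bounded subsets are compact. We write ${\rm Lip}_0(X)$ for
the compactly supported Lipschitz functions, and
\[
|Du|(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}
\]
for the local Lipschitz constant, taken to be $0$ at isolated points.
Given $x_0\in X$, $C>0$ and $C_0\ge1$, the hypotheses of \cite{KO} are
the following.
\begin{description}
\item[{\rm $({\bf CKN})_C^{x_0}$}]
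$\displaystyle\left(\int_X\frac{|u|^p}{d(x_0,\cdot)^{ap}}\,d\mu\right)^{\frac1p}
\le C\left(\int_X|Du|^2\,d\mu\right)^{\frac12}$ for all
$u\in{\rm Lip}_0(X)$;
\item[{\rm $({\bf VD})^n_{C_0}$}]
$\displaystyle\frac{\mu(B(x,R))}{\mu(B(x,r))}\le
C_0\left(\frac Rr\right)^n$ for all $x\in X$ and $0<r<R$;
\item[{\rm $({\bf AR})^n_{x_0}$}]
$\displaystyle\liminf_{r\to0}\frac{\mu(B(x_0,r))}{\omega_nr^n}=1$.
\end{description}

\begin{theorem}[Krist\'aly-Ohta]\label{main}
Let $(X,d,\mu)$ be a proper metric measure space satisfying
$({\bf CKN})_C^{x_0}$ and $({\bf VD})^n_{C_0}$. Then
\begin{equation}\label{lower}
\mu(B(x,\rho))\ge C_0^{-1}(C^{-1}K_a)^{\frac n{1-a}}\omega_n\rho^n
\quad\text{for all }x\in X,\ \rho>0.
\end{equation}
If $({\bf AR})^n_{x_0}$ holds as well, then
\begin{equation}\label{two-sided}
C_0^{-1}(C^{-1}K_a)^{\frac n{1-a}}\omega_n\rho^n
\le\mu(B(x_0,\rho))\le C_0\omega_n\rho^n
\quad\text{for all }\rho>0.
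\end{equation}
\end{theorem}

This is \cite[Theorem~1.1]{KO}, except that $C\ge K_a$ is not assumed
and $({\bf AR})^n_{x_0}$ serves only for the upper bound. Its
Riemannian predecessors, under non-negative Ricci curvature, are due
to Ledoux~\cite{Ledoux}, Xia~\cite{Xia}, and do Carmo and
Xia~\cite{dCX}; see \cite{TAX} for an extension to other exponents.

Our proof rests on one observation. An upper bound on the volume turns
$({\bf CKN})_C^{x_0}$, along the dilations of a fixed function, into a
\emph{linear} inequality between two integrals, with a constant
independent of the scale. Such an inequality can be integrated over
the scales, and then $\mu$ factors out.

\begin{remark}\rm
(a) The proof in \cite{KO} follows the method of \cite{Ledoux,dCX}.
The extremals are transplanted to $X$ by approximation and produce a
nonlinear differential inequality. This is compared with an ODE,
starting from the small-scale asymptotics given by
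$({\bf AR})^n_{x_0}$. A second asymptotic analysis, at large scales,
recovers the volume from the resulting integral inequality, and
finally the center is moved from $x_0$ to $x$. The argument below
needs none of these steps.

(b) The shortest related arguments known to us are blow-downs, in
which one tests with a dilated radial function and lets the scale tend
to infinity. See Krist\'aly~\cite[Section~5]{K-OT} for the theorem of
do Carmo and Xia, Nobili and Violo~\cite[Theorem~4.6]{NV} for the
Sobolev inequality on ${\sf CD}(0,N)$ spaces, and
Krist\'aly~\cite[Theorem~1.1]{K-vol}, which extends a result credited
there to Carron, for general spaces. In all these settings
$\mu(B(x_0,r))/r^n$ has a limit as $r\to\infty$, by the Bishop-Gromov
theorem or by assumption. Under the hypotheses of Theorem~\ref{main}
the limit need not exist (Example~\ref{example}). Moreover, a
blow-down by itself gives only $0\le0$ if the limit vanishes, so this
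case has to be excluded separately. Averaging avoids both
difficulties.

(c) Dilated radial test functions and the layer cake comparison are
taken from the works above. Pigola and Veronelli~\cite{PV} already
avoided the ODE, for $a=0$ and non-negative Ricci curvature, by
comparing the plain quotient of the two integrals with its Euclidean
value. They used the Euler-Lagrange equation and the Laplacian
comparison theorem. Here that role is played by \eqref{mellin}, the
classical product rule for the Mellin transform of a multiplicative
convolution; letting the exponent decrease to its critical value is
familiar from Dirichlet series. We have not seen these two devices
applied to the present problem.
\end{remark}

The same proof yields two results without any doubling condition. Put
\[
L:=\limsup_{r\to\infty}\frac{\mu(B(x_0,r))}{\omega_nr^n}\in[0,\infty].
\]
By a \emph{profile} we mean a non-increasing, compactly supported
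Lipschitz function $\varphi:[0,\infty)\longrightarrow[0,\infty)$ that
is not identically zero.

\begin{theorem}\label{no-doubling}
If a proper metric measure space satisfies $({\bf CKN})_C^{x_0}$, then
$L\ge(C^{-1}K_a)^{n/(1-a)}$.
\end{theorem}

\begin{theorem}\label{GN}
Let $\alpha\ge1$, $\beta,q>0$ and $\theta\in(0,1]$ be real numbers
with $1/q=\theta(1/\alpha-1/n)+(1-\theta)/\beta$. Suppose that
\begin{equation}\label{GN-ineq}
\|u\|_{L^q}\le C\,\big\||Du|\big\|_{L^\alpha}^{\theta}\,
\|u\|_{L^\beta}^{1-\theta}
\end{equation}
for all $u\in{\rm Lip}_0(X)$ on a proper metric measure space. Then
$L\ge(C^{-1}K)^{n/\theta}$, where $K$ is the best constant in
\eqref{GN-ineq} on $\mathbb R^n$ among the functions $\varphi(|z|)$
with $\varphi$ a profile.
\end{theorem}

\begin{remark}\rm
Theorem~\ref{GN} is a counterpart, for proper spaces, of
\cite[Theorem~1.1]{K-vol}. There the same bound is obtained when $L$
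is a limit and the model inequality has a sufficiently regular
extremal; that paper also discusses a more involved estimate for the
case without a limit.
\end{remark}

Section~\ref{sect-2} contains the whole proof of Theorem~\ref{main}.
The two applications and the example are given in
Section~\ref{sect-3}.

\section{Proof of Theorem~\ref{main}}\label{sect-2}

Fix $x\in X$ and $\rho>0$, and put
$M:=C_0\,\mu(B(x,\rho))/(\omega_n\rho^n)$. By $({\bf VD})^n_{C_0}$,
\begin{equation}\label{growth}
\mu(B(x,t))\le M\omega_nt^n\quad\text{for all }t>\rho,
\end{equation}
and \eqref{lower} is equivalent to $K_a\le CM^{(1-a)/n}$. We prove
this in three steps, by showing that radial functions on
$\mathbb R^n$ given by profiles satisfy \eqref{ckn-eucl} with the
constant $CM^{(1-a)/n}$.

\begin{step}\rm
We first obtain the linear inequality. In place of the distance from
$x_0$ we use
\[
h(y):=\rho+d(x_0,x)+d(x,y),\qquad y\in X.
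\]
This function is $1$-Lipschitz, has compact sublevel sets, and
satisfies $h\ge d(x_0,\cdot)$. The set $\{h<t\}$ lies in $B(x,t)$ and
is empty for $t\le\rho$, so
\begin{equation}\label{sublevel}
\mu\{h<t\}\le M\omega_nt^n\quad\text{for all }t>0.
\end{equation}
Let $\varphi$ be a profile. Set $f(s):=\varphi(s)^ps^{-ap}$ and
$g(s):=|D\varphi|(s)^2$ for $s>0$, and
\begin{align*}
A(t)&:=\int_Xf(h/t)\,d\mu, & A_0&:=\int_{\mathbb R^n}f(|z|)\,dz,\\
E(t)&:=\int_Xg(h/t)\,d\mu, & E_0&:=\int_{\mathbb R^n}g(|z|)\,dz.
\end{align*}
Here $0<A_0<\infty$, since $ap<n$. As $f$ is continuous and
non-increasing, for $\tau>0$ the set $\{f>\tau\}$ is a possibly empty
interval $(0,r_\tau)$. Hence \eqref{sublevel} gives
\begin{equation}\label{layer}
A(t)=\int_0^\infty\mu\{h<tr_\tau\}\,d\tau
\le Mt^n\int_0^\infty\omega_nr_\tau^n\,d\tau=MA_0t^n.
\end{equation}
The function $u:=\varphi(h/t)$ belongs to ${\rm Lip}_0(X)$. Because
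$h\ge d(x_0,\cdot)$ and $h$ is $1$-Lipschitz,
\[
\frac{u^p}{d(x_0,\cdot)^{ap}}\ge t^{-ap}f(h/t),\qquad
|Du|^2\le t^{-2}g(h/t).
\]
Thus $({\bf CKN})_C^{x_0}$ yields $A(t)^{2/p}\le C^2t^{2a-2}E(t)$.
Multiply this by \eqref{layer} raised to the power
$1-2/p=(2-2a)/n>0$. The powers of $t$ cancel, and we get
\begin{equation}\label{linear}
A(t)\le C^2(MA_0)^{1-\frac2p}E(t)\quad\text{for all }t>0.
\end{equation}
\end{step}

\begin{step}\rm
We now average over $t$. Let $k>n$. For every Borel function
$\psi\ge0$ on $(0,\infty)$, Tonelli's theorem and the substitution
$s=h(y)/t$ give
\begin{equation}\label{mellin}
\int_0^\infty\left(\int_X\psi(h/t)\,d\mu\right)\frac{dt}{t^{k+1}}
=\left(\int_Xh^{-k}\,d\mu\right)\int_0^\infty\psi(s)s^{k-1}\,ds.
\end{equation}
The first factor on the right does not depend on $\psi$, and by
\eqref{sublevel}
\[
0<\int_Xh^{-k}\,d\mu
=k\int_\rho^\infty\mu\{h<t\}\,\frac{dt}{t^{k+1}}<\infty.
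\]
Integrating \eqref{linear} against $t^{-k-1}dt$ and cancelling this
factor, we find
\[
\int_0^\infty f(s)s^{k-1}\,ds
\le C^2(MA_0)^{1-\frac2p}\int_0^\infty g(s)s^{k-1}\,ds.
\]
Since $f$ and $g$ vanish for large $s$, we may let $k\downarrow n$ by
dominated convergence. After multiplication by $n\omega_n$ the result
reads $A_0\le C^2(MA_0)^{1-2/p}E_0$, that is,
\begin{equation}\label{transfer}
\left(\int_{\mathbb R^n}\frac{\varphi(|z|)^p}{|z|^{ap}}\,dz\right)^{\frac1p}
\le CM^{\frac{1-a}n}
\left(\int_{\mathbb R^n}\varphi'(|z|)^2\,dz\right)^{\frac12}.
\end{equation}
\end{step}

\begin{step}\rm
Let $U$ be as in \eqref{extremal}. The profiles
$\varphi_\varepsilon:=(\min\{U,1-\varepsilon\}-\varepsilon)_+$,
$0<\varepsilon<1/2$, increase to $U$ as $\varepsilon\downarrow0$, and
$|\varphi_\varepsilon'|\le|U'|$ almost everywhere. Hence
\eqref{transfer} holds for $U$ as well. Since $U(|z|)$ gives equality
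in \eqref{ckn-eucl}, we conclude that $K_a\le CM^{(1-a)/n}$, which is
\eqref{lower}.

Finally, $({\bf VD})^n_{C_0}$ gives
$\mu(B(x_0,\rho))\le C_0\rho^n\mu(B(x_0,r))/r^n$ for $r<\rho$. Under
$({\bf AR})^n_{x_0}$, the lower limit as $r\to0$ is the upper bound in
\eqref{two-sided}. \hfill$\square$
\end{step}

\begin{remark}\rm
Lieb's theorem was not needed: we used only that $U(|z|)$ gives
equality in \eqref{ckn-eucl}, and this is a direct computation. With
$b:=2-ap$ we have $U^p=(1+s^b)^{-2m}$ and
$U'=(2-n)s^{b-1}(1+s^b)^{-m}$. In the variable $s^b$, the two integrals
in \eqref{ckn-eucl} become the beta integrals
\[
I:=\frac{n\omega_n}{b}\,{\rm B}(m,m),\qquad
J:=(n-2)^2\,\frac{n\omega_n}{b}\,{\rm B}(m+1,m-1)=(n-2)(n-ap)I.
\]
As $1/2-1/p=1/(2m)$, we obtain $I^{1/p}J^{-1/2}=K_a$.
\end{remark}

\section{Applications: volume growth without the doubling
condition}\label{sect-3}

In both proofs we may assume $L<\infty$. Fix $M>L$. Then
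\eqref{growth} holds with $x=x_0$ and some $\rho>0$.

\subsection{Proof of Theorems~\ref{no-doubling} and \ref{GN}}

\noindent{\it Proof of Theorem~$\ref{no-doubling}$.} In
Section~\ref{sect-2}, the bound $K_a\le CM^{(1-a)/n}$ was derived from
properness, $({\bf CKN})_C^{x_0}$ and \eqref{growth} alone. It remains
to let $M\downarrow L$. \hfill$\square$
\bigskip

\noindent{\it Proof of Theorem~$\ref{GN}$.} Let $h$ be as in Step~1
and let $\varphi$ be a profile. Define $A(t)$, $E(t)$, $G(t)$ as
$\int_X\psi(h/t)\,d\mu$ for $\psi=\varphi^q$, $|D\varphi|^\alpha$,
$\varphi^\beta$, respectively, and let $A_0$, $E_0$, $G_0$ be the
corresponding integrals $\int_{\mathbb R^n}\psi(|z|)\,dz$. Testing
\eqref{GN-ineq} with $\varphi(h/t)$, and arguing as in \eqref{layer},
we have
\[
A(t)^{\frac1q}\le Ct^{-\theta}E(t)^{\frac\theta\alpha}
G(t)^{\frac{1-\theta}\beta},\qquad
A(t)^{\frac\theta n}\le(MA_0)^{\frac\theta n}t^\theta.
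\]
Put $\gamma:=1/q+\theta/n=\theta/\alpha+(1-\theta)/\beta$ and
$\sigma:=\theta/(\alpha\gamma)\in(0,1]$. The product of the two
inequalities gives
\[
A(t)\le\left(C(MA_0)^{\frac\theta n}\right)^{\frac1\gamma}
E(t)^\sigma G(t)^{1-\sigma}\quad\text{for all }t>0,
\]
where the factor involving $G$ is absent if $\theta=1$. Integrate
against $t^{-k-1}dt$ with $k>n$, and apply H\"older's inequality on
the right. By \eqref{mellin}, the factor $\int_Xh^{-k}\,d\mu$ again
cancels. Letting $k\downarrow n$, we obtain the same inequality with
$A_0,E_0,G_0$ in place of $A(t),E(t),G(t)$, which means
\[
A_0^{\frac1q}\le CM^{\frac\theta n}E_0^{\frac\theta\alpha}
G_0^{\frac{1-\theta}\beta}.
\]
As $\varphi$ was arbitrary, $K\le CM^{\theta/n}$, and we let
$M\downarrow L$. \hfill$\square$

\subsection{A space without an asymptotic volume ratio}

The following example shows that the hypotheses of Theorem~\ref{main}
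do not provide the limit used in the blow-down arguments.

\begin{example}\label{example}\rm
Equip $\mathbb R^n$ with the Euclidean distance and the measure
$d\mu=w(|z|)\,dz$, where $w(r)=1$ for $r\le1$ and
\[
w(r)=1+\frac12\sin(\log r)+\frac1{2n}\cos(\log r)\quad\text{for }r>1.
\]
Take $x_0=0$. Clearly $({\bf AR})^n_{x_0}$ holds. Since
$1/3\le w\le5/3$, we also have $({\bf VD})^n_{5}$ and, by
\eqref{ckn-eucl}, $({\bf CKN})_C^{x_0}$ with
$C=3^{1/2}(5/3)^{1/p}K_a$. However,
\[
\frac{\mu(B(0,r))}{\omega_nr^n}=1+\frac12\sin(\log r),\qquad r\ge1,
\]
has no limit as $r\to\infty$.
\end{example}

\end{document}
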